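# Sharp bounds on the anisotropic growth of $L1_2$ ordered domains in fcc $A_3B$ binary alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous constraints on domain growth in the fcc $A_3B$ alloy with nearest-neighbor Ising interactions. Simulations of this model suggested that the excess energy and the radial width $\sigma_r$ of the superstructure peak decay as $t^{-1/2}$, while the transverse width $\sigma_t$ decays as $t^{-1/4}$. We prove that the least energy compatible with given widths is of order $\sigma_r+\sigma_t^2$. The square arises because flat antiphase boundaries cost nothing but their crossings do. At fixed low temperature the lower bound holds for the excess free energy, up to a logarithmic factor. The exponents $x,y,z$ of the excess free energy and the two widths therefore obey $y\ge x$ and $z\ge x/2$, and the proposed values saturate both inequalities. Under a scaling hypothesis, the anisotropic peak is shown to be a product of two one-dimensional spectra, and the optimal constant relating energy to wall density is found. When the energy is of order $\sigma_t^2$, atom-atom exchange cannot increase $1/\sigma_t$ faster than $t^{1/4}$.

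## I. INTRODUCTION

An alloy quenched below its ordering temperature breaks up into antiphase domains, which then coarsen. The usual description has a single length. Walls cost energy in proportion to their area, so the excess energy is the inverse of that length, and motion by curvature makes the length grow as $t^{1/2}$ [1]. Alloys with $L1_2$ order do not fit this description easily. They have two kinds of walls, and with nearest-neighbor interactions one kind costs no energy [2,3].

Frontera, Vives, Castán and Planes [4] simulated this situation. They fitted the excess energy and the radial and transverse widths of the superstructure peak to

$$\Delta E\sim t^{-x},\qquad \sigma_r\sim t^{-y},\qquad \sigma_t\sim t^{-z}.\tag{1.1}$$

With atom-atom exchange at $T=J$ they obtained $x\simeq y\simeq0.40$ and $z\simeq0.26$. They interpreted this as $y=1/2$, $z=1/4$, by analogy with a two-dimensional model of hierarchical wall motion [5]. With vacancy-atom exchange they found a single exponent. Their peaks were square or star shaped, as in Cowley's measurements on Cu$_3$Au [6], whereas later experiments were described by disks [7]. Kessler, Dieterich and Majhofer [8] then simulated larger systems with vacancies and found effective exponents of $1/4$ or less. Lai's approximate continuum theory [9] predicts $t^{1/2}$ growth. To our knowledge, no relation among $x$, $y$ and $z$ has been proved for this model.

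Here we establish such relations and show that they are optimal. The starting point is that two zero-energy walls cannot cross without creating a line of defects. Energy carried by lines is familiar from gonihedric spin models [10], and layered ground states are well known in the fcc antiferromagnet [11,12]. The new step is to turn this geometry into inequalities valid for arbitrary nonequilibrium states. No simulations are used.

Section II describes the model and its defect-free regions. Section III defines the dynamics and the measured quantities. The theorems are stated and proved in Sec. IV and compared with earlier work in Sec. V. Section VI summarizes them.

## II. MODEL AND GROUND STATE

We set $k_B=1$ and $\beta=1/T$, and measure lengths in units of half the cubic lattice constant. The sites are the points $s\in\mathbb Z^3$ with even coordinate sum, with period $2L$ along each axis. There are $N=4L^3$ of them. The hamiltonian is

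$$\mathcal H=J\sum_{\rm n.n.}S_sS_{s'},\qquad J>0,\tag{2.1}$$

with $S_s=+1,-1,0$ for an $A$ atom, a $B$ atom or a vacancy. The letter $C$ denotes absolute constants, which may change from line to line.

A *cell* $c\in\mathbb Z^3$ is the unit cube $c+[0,1]^3$. There are $2N$ cells, each containing a tetrahedron of four sites. Let $n_s=1$ if $s$ holds a $B$ atom and $n_s=0$ otherwise, and put

$$\phi_c=\sum_{s\in c}n_s-1,\qquad \psi_i(c)=\sum_{s\in c}n_s(-1)^{s_i}.\tag{2.2}$$

The cell is *perfect* if $\phi_c=0$, and *defective* otherwise. In a perfect cell $\psi_i=\pm1$ and $\psi_1\psi_2\psi_3=1$. We then call $\psi$ its *label*, since it identifies one of the four ordered domains. In every cell $|\psi_i|\le2$ and $\sum_i\psi_i^2\le4$.

Every bond lies in two cells. Without vacancies this gives

$$\mathcal H=J\sum_c(\phi_c^2-2\phi_c),\qquad \sum_c\phi_c=8N_B-2N.$$

A *state* is any probability distribution on configurations. Brackets $\langle\cdots\rangle$ average over the state and over a uniformly chosen cell. At $N_B=N/4$ the ground states have zero energy, and the energy per site is

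$$E=2J\varepsilon,\qquad \varepsilon=\langle\phi_c^2\rangle.\tag{2.3}$$

The mean fraction of defective cells is at most $\varepsilon$. With $N_V=c_VN$ vacancies and $|N_B-N/4|\le N_V$, replacing them by $A$ atoms shows that $|E-2J\varepsilon|\le28Jc_V$.

Adjacent perfect cells with different labels are separated by a zero-energy, or type-1, wall. Type-2 walls consist of defective cells.

**Lemma 1.**

(a) *If $c$ and $c+e_i$ are perfect, they have the same $\psi_i$. If their labels differ, their common face holds no $B$ atom.*

(b) *In a rectangle of perfect cells spanned by $e_i$ and $e_j$, $\psi_i$ depends only on $c_j$ and $\psi_j$ only on $c_i$. At least one of the two is constant.*

*Proof.* (a) A $B$ atom on the common face is the $B$ atom of both cells. Otherwise the two $B$ atoms have values of $s_i$ differing by 2.

(b) The first statement follows from (a). Suppose $\psi_j$ changes across the plane $s_i=k$. It does so in every row, so by (a) that plane holds no $B$ atom within the rectangle. Then $\psi_i=(-1)^{k+1}$ in every row. ∎

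**Lemma 2.** *If all the outer cells of a cube are perfect, the interior can be refilled so that every cell is perfect and no outer cell changes.*

*Proof.* Each side of the cube is a perfect rectangle. By Lemma 1, a wall on one side runs straight across it, and hence all the way around the cube. Two such rings with different normals would meet on a side, which Lemma 1(b) forbids. So the label of an outer cell depends on one coordinate only, say $c_1$.

Give each interior cell the label of its layer. Two adjacent layers either have the same label or both leave their common plane free of $B$ atoms. The labels therefore define a configuration. ∎

We shall also need *networks* of crossing walls. Choose three functions $f_i:\mathbb Z\to\{0,1\}$ of period $2L$, which jump only between an even integer and its successor. Put $\tau_i=s_i+f_i(s_i)$ modulo 2, and place a $B$ atom on the site $s$ exactly when $\tau_1=\tau_2=\tau_3$.

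Within a cell, $\tau_i$ takes both values unless $f_i$ jumps there, in which case it is constant. Set $\eta_i=(-1)^{\tau_i}$ in the latter case and $\eta_i=0$ otherwise. Counting the $B$ atoms in cells with zero, one, two and three jumps gives

$$\phi_c=\eta_1\eta_2+\eta_2\eta_3+\eta_3\eta_1.$$

The nonzero values of $\eta_i$ alternate in sign along axis $i$. Hence $N_B=N/4$ exactly, and

$$\varepsilon=\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1,\tag{2.4}$$

where $\rho_i$ is the number of jumps of $f_i$ per unit length. In cells without jumps, $\psi_1=(-1)^{f_2+f_3}$, and cyclically.

## III. DETAILS OF THE ANALYSIS

### A. Dynamics

We take the two mechanisms of Ref. [4] in continuous time.

1. *Atom-atom exchange.* There are no vacancies, and each of the $6N$ bonds attempts an exchange at rate $1/6$.
2. *Vacancy-atom exchange.* Each vacancy attempts a jump to each neighbor at rate $1/(12c_V)$.

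Both make $N$ attempts per unit time and accept them with probability $\min(1,e^{-\beta\Delta\mathcal H})$. Both satisfy detailed balance.

### B. Measurements

The correlation function is $G_i(u)=\langle\psi_i(c)\psi_i(c+u)\rangle$. We write it as

$$G_i(u)=\sum_qI_i(q)e^{iq\cdot u},\qquad q\in(\pi/L)\mathbb Z^3\cap(-\pi,\pi]^3.$$

Without vacancies, $I_i(q)=4\prod_j\cos^2(q_j/2)\,S(e_i+q/\pi)$, where $S$ is the structure factor of Ref. [4]. So $I_i$ is the intensity around the $i$-th superstructure peak, multiplied by the form factor of a cell. Define

$$m_r(\kappa)=\frac13\sum_i\sum_{|q_i|\ge\kappa}I_i(q),\qquad m_t(\kappa)=\frac16\sum_{i\ne j}\sum_{|q_j|\ge\kappa}I_i(q).\tag{3.1}$$

We take as widths the medians

$$\sigma_r=\sup\{\kappa:m_r(\kappa)\ge\tfrac12\},\qquad \sigma_t=\sup\{\kappa:m_t(\kappa)\ge\tfrac12\},$$

with the value 0 if there is no such $\kappa>0$. They need no fitted line shape. If the peak has a fixed integrable shape in scaled radial and transverse coordinates, they are proportional to the widths of line scans.

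The free energy of a state is $F=\langle\mathcal H\rangle-T\mathcal S$, with $\mathcal S$ its Shannon entropy. The excess free energy per site is $\Delta f=(F-F_{\rm eq})/N$, where $F_{\rm eq}$ is the equilibrium value at the same composition.

### C. Domains and superstructure peak

The following lemma converts Lemma 1 into bounds on the widths. It allows some defects to be discarded first.

**Lemma 3.** *Suppose that every configuration can be modified so that, on average over the state, a fraction $\theta\le10^{-3}$ of the cells is changed and a fraction $d$ of the cells is defective afterwards. Then the original state has*

$$\sigma_r\le30\,d,\qquad \sigma_t\le65\sqrt d.$$

*Proof.* Let $A_j$ average over the $R$ consecutive cells $c,\dots,c+(R-1)e_j$. Then

$$\langle(A_j\psi_i)^2\rangle=\sum_q\Phi_R(q_j)I_i(q),\qquad \Phi_R(q)=\frac{\sin^2(Rq/2)}{R^2\sin^2(q/2)}\le\min\Big(1,\frac{\pi^2}{R^2q^2}\Big).\tag{3.2}$$

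Since $|\psi_i|\le2$, the modification changes the left side by at most $16\theta$. The total intensity obeys $\frac13\sum_{i,q}I_i(q)\le1+(d+\theta)/3$.

In the modified configuration, a segment of $R$ cells along $e_i$ is perfect with probability at least $1-Rd$. On a perfect segment $(A_i\psi_i)^2=1$ by Lemma 1(a). For $0<\kappa\le\pi$ take $R=\lceil2\pi/\kappa\rceil\le3\pi/\kappa$. Equation (3.2) gives

$$\tfrac34m_r(\kappa)\le(R+\tfrac13)d+17\theta\le\frac{10\pi d}{3\kappa}+17\theta.$$

So $m_r(\kappa)\ge1/2$ forces $\kappa\le30d$.

Next consider the three $R\times R$ coordinate squares with a corner at $c$. They are all perfect with probability at least $1-3R^2d$. In that case Lemma 1(b) shows that the label varies along at most one of the three edges leaving $c$. Thus $(A_j\psi_i)^2=1$ for at least four of the six pairs $i\ne j$. With $R=\lceil4\pi/\kappa\rceil\le5\pi/\kappa$, Eq. (3.2) gives

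$$\tfrac{15}{16}m_t(\kappa)\le\tfrac13+(2R^2+\tfrac13)d+17\theta\le\tfrac13+\frac{497d}{\kappa^2}+17\theta.$$

So $m_t(\kappa)\ge1/2$ forces $\kappa\le65\sqrt d$. ∎

### D. Scaling

A scaling hypothesis is used in Theorem 3. Consider a sequence of states with lengths $\ell\to\infty$ and $R$, such that $\varepsilon\ell\to0$ and $\varepsilon R\to0$. The condition $\varepsilon\ell\to0$ expresses anisotropic growth: in the notation of Eq. (1.1), with $\ell\sim1/\sigma_t$, it corresponds to $z<x$.

For a random cell $c$ put $w_i(s)=\psi_{i+1}(c+se_i)$, with cyclic indices, and define the correlation along one line,

$$\gamma_i(u)=\frac1R\sum_{s=0}^{R-1}w_i(s)\,w_i(s+\lfloor u\ell\rfloor).$$

We say that the sequence *scales* if $\langle|\gamma_i(u)-g(u)|\rangle\to0$ for $i=1,2,3$, uniformly for bounded $u$, where $g$ is continuous and not constant. This is dynamical scaling together with self-averaging along long lines.

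## IV. RESULTS

We first relate the widths to the energy (A) and then remove the equilibrium thermal defects from that relation (B). The shape of the peak is treated next (C). These three parts do not depend on the dynamics. The two exchange mechanisms are treated in D and E.

### A. Energy and widths

**Theorem 1.** *Every state satisfies*

$$\sigma_r\le30\,\varepsilon,\qquad \sigma_t\le65\sqrt\varepsilon,\tag{4.1}$$

$$\sum_{|q_2|\ge\kappa_2,\ |q_3|\ge\kappa_3}I_1(q)\le\frac{C\varepsilon}{\kappa_2\kappa_3}.\tag{4.2}$$

*Conversely, let $\ell$ be a large even integer, $R\ge10\ell$ a multiple of $\ell$, and $L\ge10R$ a multiple of $R$. There is a state with $N_B=N/4$ and no vacancies for which*

$$\sigma_r\ge\frac1{10R},\qquad \sigma_t\ge\frac{\pi}{2\ell},\qquad \varepsilon\le C\Big(\frac1R+\frac1{\ell^2}\Big).\tag{4.3}$$

Thus, for $\sigma_r\lesssim\sigma_t$, the least energy needed to reach given widths is of order $J(\sigma_r+\sigma_t^2)$. The choice $R=\ell^2$ attains both bounds in Eq. (4.1) at once, up to constants.

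*Proof.* Equation (4.1) is Lemma 3 with no modification.

For Eq. (4.2), let $A_j$ average over $R_j=\lceil2\pi/\kappa_j\rceil$ cells. On a perfect $R_2\times R_3$ rectangle, $\psi_1=\psi_2\psi_3$ depends on only one coordinate, so $(1-A_2)(1-A_3)\psi_1=0$. This quantity never exceeds 8 in modulus, so its mean square is at most $64R_2R_3\varepsilon$. The Fourier multiplier of $1-A_j$ has modulus at least $1/2$ for $|q_j|\ge\kappa_j$, and Eq. (4.2) follows.

For the converse, take the network in which every $f_i$ jumps once every $\ell$ steps. Cut the system into cubes of side $R$. In each cube add independent random bits to $f_1,f_2,f_3$. The fraction of defective cells is $O(R^{-1}+\ell^{-2})$. Changing a fraction of the atoms of the same order restores $N_B=N/4$, which gives the energy bound.

Outside a fraction $O(1/\ell)$ of the cells, $\psi_1$ equals $(-1)^{f_2+f_3}$ times a random sign. These signs are symmetric and independent in different cubes.

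A shift by $\ell e_2$ within a cube reverses $\psi_1$, so

$$\sum_q(1+\cos q_2\ell)\,I_1(q)\le2\ell/R+O(1/\ell).$$

The intensity with $|q_2|<\pi/2\ell$ is therefore at most $1/5+O(1/\ell)$.

By independence of the signs, the average of $\psi_1$ over $10R$ cells along $e_1$ has mean square at most $1/10+O(1/\ell)$. Since $\Phi_{10R}\ge3/4$ for $|q_1|\le1/(10R)$, the intensity in that range is at most $2/15+O(1/\ell)$.

The total intensity is $1+O(1/\ell)$ and the other directions are equivalent. This proves Eq. (4.3). ∎

### B. Equilibrium defects

At $T>0$ the energy includes thermal defects and does not tend to zero. They can be eliminated from the bound.

**Theorem 2.** *There is an absolute constant $b\ge1$ with the following property. Let $\beta J\ge b$ and $0<\Delta\le1$, and let $L$ be large enough, depending on $\beta J$ and $\Delta$. Every state without vacancies, with $N_B=N/4$ and $\Delta f\le J\Delta$, satisfies*

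$$\sigma_r+\sigma_t^2\le C\Lambda^7\Delta,\qquad \Lambda=1+\frac TJ\ln\frac1\Delta.\tag{4.4}$$

*The constant $C$ does not depend on $T$.*

In particular, fix such a temperature and let $L\to\infty$ before $t\to\infty$. If $\Delta f\sim t^{-x}$, $\sigma_r\sim t^{-y}$ and $\sigma_t\sim t^{-z}$ with $x>0$, then

$$y\ge x,\qquad z\ge x/2.\tag{4.5}$$

*Proof.* We compare the state with a Gibbs measure, erase isolated groups of defects, and apply Lemma 3.

*Step 1: the reference measure.* Let $\pi_h$ be the measure on all vacancy-free configurations with weight

$$Z_h^{-1}\exp\Big[-\beta\sum_c(J\phi_c^2-h\phi_c)\Big],$$

and let $\Pi(h)=\lim(2N)^{-1}\ln Z_h$. This function is convex.

A configuration is determined by the field $\phi$ and by the occupations on three coordinate planes, because Eq. (2.2) can be solved for one corner of a cell after another. Hence

$$\text{at most }2^{12L^2}\text{ configurations share a given field }\phi.\tag{4.6}$$

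Since $\phi_c$ has four nonzero values, $\Pi(0)\le4e^{-\beta J}$.

Now start from an $L1_2$ state. For $h<0$ remove any set of its $B$ atoms. For $h>0$ add $B$ atoms to any subset of a second sublattice. Each change affects its own eight cells, so

$$\Pi(h)\ge\tfrac18\ln\big(1+e^{-8\beta(J-|h|)}\big).$$

For large $b$ this exceeds $\Pi(0)$ at $h=\pm15J/16$. So $\Pi$ has a minimizer with $|h|\le15J/16$, and we fix this $h$.

By the equivalence of ensembles [13], $-\beta F_{\rm eq}/(2N)\to\min\Pi$. As $\sum_c\phi_c=0$ in our state, its relative entropy with respect to $\pi_h$ is

$$\mathcal K=\beta F+\ln Z_h\le2N\beta J\Delta\tag{4.7}$$

for large $L$.

*Step 2: defects in equilibrium.* The weight is a product of identical, reflection-symmetric cell factors. So $\pi_h$ is reflection positive in every plane $s_i=k$, and the chessboard estimate applies [14]. It states that the probability of prescribed patterns in distinct cells is at most the product of their norms. The norm of a pattern is the $1/(2N)$ power of the probability that it is repeated by reflection in all $2N$ cells.

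That event fixes the whole configuration, and $Z_h\ge1$. Each of the 12 defective patterns therefore has norm at most $e^{-\beta(J-|h|)}$. Any $m$ given cells are all defective with probability at most $p^m$, where $p=12e^{-\beta J/16}$.

*Step 3: levels of defects.* We use a hierarchical decomposition of the kind introduced by Gács [15]. Distances are in the maximum norm, and $r_k=6^k$. Let $D_0$ be the set of defective cells, and put

$$D_{k+1}=\{c\in D_k:\ r_k<|c-c'|\le2r_k\ \text{for some }c'\in D_k\}.$$

Each $c\in D_k$ has a *witness*: a set of $2^k$ defective cells, all within distance $2(r_k-1)/5<r_k/2$ of $c$. To see this by induction, unite the witnesses of $c$ and $c'$. They are disjoint because $|c-c'|>r_k$.

The number $W_k$ of possible witnesses obeys $W_0=1$ and $W_{k+1}\le(4r_k+1)^3W_k^2$. Hence $W_k\le W^{2^k}$ for an absolute constant $W$. Put $\lambda_k=2^k\beta J/64$. For large $b$ we have $\lambda_k\ge1$ and $(Wp)^{2^k}\le e^{-2\lambda_k}$.

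Color the cells with at most $(2r_k+1)^3\le27\cdot216^k$ colors, so that cells of one color are more than $r_k$ apart. Their witnesses are then disjoint. Any $m$ cells of one color lie in $D_k$ with $\pi_h$-probability at most $e^{-2m\lambda_k}$.

Let $X$ count the members of $D_k$ in a color class of $M$ cells. Expanding $e^{\lambda_kX}$ as a product over these cells gives

$$\langle e^{\lambda_kX}\rangle_{\pi_h}\le\exp(Me^{-\lambda_k}).$$

The variational inequality for relative entropy now gives $\lambda_k\langle X\rangle\le\mathcal K+Me^{-\lambda_k}$ in our state. Sum over colors and use Eq. (4.7). The mean fraction $d_k$ of cells in $D_k$ satisfies

$$d_k\le1728\cdot108^k\Delta+e^{-\lambda_k}.\tag{4.8}$$

*Step 4: erasure.* The sets $D_j$ always refer to the original configuration. Suppose the remaining defects lie in $D_j$, and let $c\in D_j\setminus D_{j+1}$. The cells at distance $r_j+1$ from $c$ are then perfect. By Lemma 2 we can remove all defects within distance $r_j$ of $c$ and create none. After doing this for every such $c$, the remaining defects lie in $D_{j+1}$.

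Carry this out for all $j<k$, where $k\ge0$ is the least integer with $e^{-\lambda_k}\le\Delta$. Then $2^k\le128\Lambda$. By Eq. (4.8), the remaining defect fraction is $d\le C\Lambda^7\Delta$. The fraction of changed cells is

$$\theta\le27\sum_{j<k}216^jd_j\le C\Lambda^{15}\Delta+27\sum_{j\ge0}216^je^{-\lambda_j}.$$

This is below $10^{-3}$ when $b$ is large and $\Delta$ is below an absolute constant. Lemma 3 then gives Eq. (4.4). For larger $\Delta$ the bound is trivial, since both widths are at most $\pi$. ∎

The bound on $\Pi(0)$ also gives $\Delta f\le2J\varepsilon+8Te^{-\beta J}+o(1)$. The states of Theorem 1 therefore show that Eq. (4.4) is sharp, up to constants, at least for $\Delta\ge e^{-\beta J}$.

### C. Shape of the superstructure peak

**Theorem 3.** *For a sequence of states that scales in the sense of Sec. III D, the following hold.*

(i) *$G_1(\lfloor\ell u\rfloor)\to g(u_2)g(u_3)$, and cyclically. This limit is never rotationally symmetric in the plane $(u_2,u_3)$.*

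(ii) *The scaled density of type-1 walls, $\rho=\lim_{u\downarrow0}[1-g(u)]/(2u)$, exists in $(0,\infty]$, and*

$$\liminf\,\varepsilon\ell^2\ge3\rho^2.\tag{4.9}$$

*The constant 3 is optimal.*

(iii) *In the variable $Q=\ell q$, the intensity $I_1$ converges weakly to $\delta_0\otimes\mu\otimes\mu$, where $\mu$ is the spectral measure of $g$. If $\varepsilon\ell^2$ is bounded, then*

$$\mu(|Q|>Q_0)\sim\frac{4\rho}{\pi Q_0}\qquad(Q_0\to\infty).\tag{4.10}$$

*Proof.* (i) On perfect segments, Lemma 1(a) and $\psi_1\psi_2\psi_3=1$ give

$$\psi_1(c+r)=\psi_1(c+r_2e_2+r_3e_3)=\psi_2(c+r_3e_3)\,\psi_3(c+r_2e_2)=\psi_3(c)\,w_2(r_2)\,w_3(r_3).\tag{4.11}$$

Only four segments are used, so this fails with probability at most $4(|r|+1)\varepsilon$.

Choose $r$ uniformly in $\{0,\dots,R-1\}^3$. Then $c'=c+r$ is again a uniform cell. Put $U_i=\lfloor\ell u_i\rfloor$ and $Y_i=w_i(r_i)w_i(r_i+U_i)$. By Eq. (4.11), with probability tending to one,

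$$\psi_1(c')\,\psi_1(c'+U)=Y_2Y_3.$$

Given the configuration and $c$, the $Y_i$ are independent with means $\gamma_i(u_i)$. They therefore converge in law to independent signs with means $g(u_i)$. This proves the factorization.

The function $\chi(u)=[1-g(u)]/2$ is the limiting probability that a sign differs at two points a distance $u\ell$ apart. It is therefore subadditive. Rotational symmetry would give $g(2u)=g(u)^4$, and so

$$1-g(u)^4\le2[1-g(u)].$$

For $g$ close to 1 this forces $g=1$. By continuity $g=1$ near the origin, and by subadditivity $g=1$ everywhere. That case is excluded.

(ii) For a continuous subadditive function with $\chi(0)=0$, the ratio $\chi(u)/u$ tends to its supremum as $u\downarrow0$. So $\rho$ exists and is positive.

Take all $u_i=u>0$, write $U=\lfloor\ell u\rfloor$, and consider the cube of cells $c'+\{0,\dots,U\}^3$. With probability tending to one, its twelve edges are perfect and Eq. (4.11) and its cyclic versions hold at its corners.

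Suppose in addition that $Y_2=Y_3=-1$. Then $\psi_1$ differs between $c'$ and $c'+Ue_2$, and also between $c'$ and $c'+Ue_3$. By Lemma 1(a), the same is true of the corresponding corners in each of the $U+1$ layers normal to $e_1$. By Lemma 1(b), each of these layers contains a defective cell.

The same argument applies to the other two pairs of indices. So whenever at least two of the $Y_i$ equal $-1$, the cube holds at least $U+1$ defective cells. Their mean number is at most $(U+1)^3\varepsilon$. Markov's inequality gives

$$3\chi(u)^2-2\chi(u)^3\le u^2\liminf\,\varepsilon\ell^2.$$

Dividing by $u^2$ and letting $u\downarrow0$ proves Eq. (4.9).

The network with equal spacing $\ell$ scales with $R=\lceil\ell^{3/2}\rceil$. It has $g(u)=1-2|u|$ for $|u|\le1$, so $\rho=1$. By Eq. (2.4) it has $\varepsilon\ell^2=3$, which gives equality.

(iii) Weak convergence follows from (i) and Lévy's continuity theorem. If $\varepsilon\ell^2$ is bounded, $\rho$ is finite by (ii), so $1-g(u)\sim2\rho|u|$. Pitman's Tauberian theorem [16] states that a symmetric probability law whose characteristic function satisfies $1-g(u)\sim a|u|$ has tail $\mu(|Q|>Q_0)\sim2a/(\pi Q_0)$. This is Eq. (4.10). ∎

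### D. Atom-atom exchange mechanism

Let $\Gamma(t)$ be the mean number of accepted $B$-atom jumps per site and unit time. The first estimate below holds for both mechanisms.

**Theorem 4.** *Let $e^{-12\beta J}\le\bar\varepsilon\le1/2$, $L\ge1/\bar\varepsilon$ and $c_V\le\bar\varepsilon$. Suppose that $\varepsilon(t)\le\bar\varepsilon$ on $[t_1,t_2]$. For any initial state of the composition specified in Sec. II, and every $u$,*

$$|G_i(u,t_2)-G_i(u,t_1)|^2\le C\beta J\bar\varepsilon\int_{t_1}^{t_2}\Gamma\,dt.\tag{4.12}$$

*For atom-atom exchange, $\Gamma\le C\bar\varepsilon$.*

*Proof.* We use the argument behind classical speed limits [17]. Let $j_{ab}$ be the probability flux from configuration $a$ to configuration $b$. Detailed balance gives

$$-\beta\dot F=\frac12\sum_{a,b}(j_{ab}-j_{ba})\ln\frac{j_{ab}}{j_{ba}}\ge\sum_{a,b}\frac{(j_{ab}-j_{ba})^2}{j_{ab}+j_{ba}}.$$

For any observable $O$,

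$$\frac{d\langle O\rangle}{dt}=\frac12\sum_{a,b}(j_{ab}-j_{ba})(O_b-O_a).$$

The Cauchy–Schwarz inequality then yields

$$\Big(\frac{d\langle O\rangle}{dt}\Big)^2\le-\frac{\beta\dot F}2\sum_{a,b}j_{ab}(O_b-O_a)^2.$$

Let $O$ be the cell average of $\psi_i(c)\psi_i(c+u)$. It changes only when a $B$ atom jumps, and then by at most $C/N$. Integrating in time and using Cauchy–Schwarz again,

$$|G_i(u,t_2)-G_i(u,t_1)|^2\le C\beta\,\frac{F(t_1)-F(t_2)}N\int_{t_1}^{t_2}\Gamma\,dt.\tag{4.13}$$

By Eq. (2.3) and the remark after it, the energy per site drops by at most $CJ\bar\varepsilon$. The entropy at $t_1$ is nonnegative. By Eq. (4.6), the entropy at $t_2$ is at most $CL^2$ plus the entropies of the field $\phi$ and of the vacancy positions. Subadditivity of entropy bounds the total by $CN\bar\varepsilon\ln(e/\bar\varepsilon)$. Our conditions on $\bar\varepsilon$ give $\ln(e/\bar\varepsilon)\le C\beta J$. Thus $F(t_1)-F(t_2)\le CNJ\bar\varepsilon$, which proves Eq. (4.12).

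Finally, consider an exchange of unlike atoms when all cells containing either site are perfect. It creates twelve cells with $\phi=\pm1$, so it is accepted with probability $e^{-12\beta J}$. Every other exchange involves a site of a defective cell. Hence $\Gamma\le C(\varepsilon+e^{-12\beta J})$. ∎

Theorem 1 says that a state with transverse length $\ell=1/\sigma_t$ has $\varepsilon\gtrsim\ell^{-2}$. Call the evolution *maximally anisotropic* when this order is attained. More precisely, with $\ell$ evaluated at $t_1$, suppose that Theorem 4 applies with $\bar\varepsilon=K/\ell^2$ for a constant $K$. A change of size $\delta$ in the correlation function then requires

$$t_2-t_1\ge\frac{\delta^2}{CK^2}\,\frac TJ\,\ell^4.\tag{4.14}$$

If the peak keeps its shape, doubling $\ell$ changes the correlation function by a fixed $\delta>0$. So maximally anisotropic growth obeys

$$\ell(t)\lesssim(\beta Jt)^{1/4}.\tag{4.15}$$

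### E. Vacancy-atom exchange mechanism

Let $v(t)$ be the mean fraction of vacancies that have a defective cell or another vacancy within distance 2. Consider any other vacancy, and a $B$ atom next to it.

Before the jump, the $B$ atom has eleven $A$ neighbors and bond energy $-11J$. After the jump it has eight $A$ and three $B$ neighbors, and bond energy $-5J$. The jump costs $6J$, so

$$\Gamma\le\min\big(1,\ v+e^{-6\beta J}\big).\tag{4.16}$$

Suppose the vacancies are not enriched at the defects, so that $v=O(\bar\varepsilon)$, and that $\bar\varepsilon\ge e^{-6\beta J}$. Then Eqs. (4.14) and (4.15) hold again, with different constants. With arbitrary enrichment, Eq. (4.12) and $\Gamma\le1$ give $t_2-t_1\ge\delta^2T\ell^2/(CKJ)$, which allows $t^{1/2}$ growth. In this range, vacancies can beat the $t^{1/4}$ law in a maximally anisotropic structure only by collecting at its defects or clustering with each other.

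## V. DISCUSSION

Reference [4] remarks that the different domains can be assembled with type-1 walls at no cost. Lemmas 1 and 2 show that this is possible only for parallel walls, and hence for two domains at a time. A network with spacing $\ell$ in all three directions costs $6J/\ell^2$ per site. By Theorem 3(ii), no anisotropic scaling state with the same wall density does better asymptotically.

This gives the exponents proposed in Ref. [4] a precise status. Once $x=1/2$, the values $y=1/2$ and $z=1/4$ are the smallest that Eq. (4.5) permits. The value $z=1/4$ is also the largest that Eq. (4.15) permits for maximally anisotropic growth. The ratio of two between the exponents comes from the line energy of crossings, and needs no assumption about the order in which walls move. The pairing of a static inequality with a dissipation estimate follows Kohn and Otto [18] and the energy-scaling approach of Rutenberg and Bray [19].

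The fitted values at $T=J$ in Ref. [4] are $(x,y,z)=(0.40,0.41,0.26)$ for atom-atom exchange and $(0.38,0.34,0.34)$ for vacancy-atom exchange. Both sets satisfy the inequalities $y\ge x$ and $z\ge x/2$ within the quoted errors.

Diffraction models in the tradition of Wilson and Warren [2,20] obtain product line shapes by assuming independent families of flat walls. Theorem 3 derives the product from anisotropy and self-averaging. It excludes a disk in this regime, in agreement with the square and star shapes of Refs. [4,6]. Equation (4.2) confines the tails toward the transverse axes without any scaling hypothesis.

Equation (4.10) is the integrated form of a $q^{-2}$ tail along those axes. The same product measure has mass asymptotic to $8\rho/(\pi Q_0)$ outside a circle of radius $Q_0$, which corresponds to a $q^{-3}$ circular average. These are the powers reported in Refs. [4] and [8], respectively. The comparison is only indicative, because those authors use sections at zero radial wave number, while we sum over it. The radial and diagonal $q^{-3}$ tails of Ref. [4] are not explained here.

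The results have three limitations.

1. They are bounds. We have not proved that a quench from disorder becomes maximally anisotropic, or that any power law is realized.
2. Theorem 2 concerns the free energy of the vacancy-free alloy. Its temperature range has not been shown to include the simulated temperatures. Theorems 1, 3 and 4 have no such restriction, but they involve the total energy above the ground state, so at fixed $T>0$ they describe a finite window of growth.
3. Thermal fluctuations favor $L1_2$ order over the other layered states [11,12]. They should give type-1 walls a small tension that ends the regime $z=x/2$ at very late times. We have not estimated this crossover.

## VI. SUMMARY AND CONCLUSIONS

In the nearest-neighbor fcc $A_3B$ alloy, the least energy compatible with given widths of the superstructure peak is of order $J(\sigma_r+\sigma_t^2)$. At low temperature the lower bound holds for the excess free energy up to a logarithmic factor, which gives $y\ge x$ and $z\ge x/2$. The anisotropy proposed from simulations is thus the strongest the lattice allows.

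Anisotropic scaling forces a factorized peak that is never a disk. When the anisotropy is maximal, the transverse tail is of $q^{-2}$ type, and the transverse length grows at most as $t^{1/4}$ under atom-atom exchange.

Measuring $E/\sigma_t^2$ would show whether a given quench reaches this regime. In a scaling regime, Eq. (4.9) offers a test with no adjustable parameter: the energy per site is asymptotically at least $6J$ times the square of the number of type-1 walls of one orientation per half lattice constant.
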